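\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cG{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hodge projections on manifolds with ends]{A Short Proof of the Hodge Projection Estimate on Manifolds with Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the He--Sikora estimate $\|\cP\omega\|_p\le C\|(I-\cH)\omega\|_p$ for the Hodge projection on connected sums of products $\R^{n_i}\times M_i$. The proof works for all $1<p<\infty$ and allows $n_i=2$. It uses neither the resolvent nor the Riesz transform of the connected sum. Instead, we enlarge the range of $\cP$ by finitely many dimensions and compare the resulting projection with those of the ends through one energy identity.
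\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove by elementary means the $L^p$ estimates for the Hodge projection on manifolds with ends that were found by He and Sikora \cite{HeS}.

Let $M$ be a complete connected Riemannian manifold, let $\delta$ be the formal adjoint of $d$, and let $\Delta=\delta d$ on functions. The square-integrable $1$-forms split orthogonally as
\begin{equation}\label{hodge}
L^2(\Lambda^1(M))=\overline{dC_c^\infty(M)}\oplus\overline{\delta C_c^\infty(\Lambda^2(M))}\oplus\cH^1_{L^2}(M),
\end{equation}
where the last summand consists of the $L^2$ forms that are closed and coclosed \cite{Ko}. We write $\cP=d\Delta^{-1}\delta$ for the orthogonal projection onto the first summand and $\cH$ for the one onto the last. Since $\cP=\mathcal R\mathcal R^*$, where $\mathcal R=d\Delta^{-1/2}$, the $L^p$ theory of $\cP$ is usually approached through the Riesz transform $\mathcal R$; see \cite{AC}. For the Riesz transform on the following class of manifolds, see \cite{CCH,HS,HNS}.

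\begin{definition}\label{def}
Let $N_i=\R^{n_i}\times M_i$, $1\le i\le l$, be Riemannian products of equal dimension, where $n_i\ge2$ and $M_i$ is closed and connected (possibly a point). A complete connected manifold $M$ is their \emph{connected sum},
\begin{equation}\label{M}\tag{M}
M=(\R^{n_1}\times M_1)\#\cdots\#(\R^{n_l}\times M_l),
\end{equation}
if for some $R>0$ the complement of a compact subset of $M$ is a disjoint union of open sets $E_i$ isometric to $\{(x,y)\in N_i:|x|>R\}$. We put $n_*=\min_i n_i$.
\end{definition}

If $l\ge2$ and $n_*\ge3$, then $\cP$ is bounded on $L^p$ only for $n_*'<p<n_*$ \cite{He1,HeS}. The main theorem says that this restriction disappears once the harmonic component of the input is removed. Here and below, norms are allowed to be infinite, and $C$ depends only on $M$ and $p$ unless we say otherwise.

\begin{theorem}\label{thm1}
Let $M$ be of the form \eqref{M} and let $1<p<\infty$. Then
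\begin{equation}\label{main}
\|\cP\omega\|_p\le C\|(I-\cH)\omega\|_p,\qquad\forall\,\omega\in L^2(\Lambda^1(M)).
\end{equation}
In particular, the Lorentz estimate $\|\cP\omega\|_{n_*}\le C\|(I-\cH)\omega\|_{(n_*,1)}$ holds.
\end{theorem}

We deduce this from a statement in which harmonic forms do not appear. For a connected manifold $X$, set
\[
\cG(X)=\overline{\{df:\ f\in C^\infty(X),\ df\text{ has compact support}\}}\subset L^2(\Lambda^1(X)).
\]
Let $\Pi_X$ be the orthogonal projection onto $\cG(X)$, and write $\Pi=\Pi_M$. Thus $\Pi$ is defined like $\cP$, except that a test function may equal a different constant near infinity in each end.

\begin{theorem}\label{thmPi}
Let $M$ be of the form \eqref{M} and let $1<p<\infty$. Then
\[
\|\Pi\omega\|_p\le C\|\omega\|_p,\qquad\forall\,\omega\in L^2(\Lambda^1(M)).
\]
\end{theorem}

Theorem~\ref{thm1} follows because $\cP=\Pi(I-\cH)$. The same bound also gives the result of \cite{HeS} on parabolic ends.

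\begin{theorem}\label{thm2}
Let $M$ be of the form \eqref{M}, with $n_i\ge3$ for at most one $i$. Then $\cP=\Pi$. Hence $\cP$ is bounded on $L^p$ for all $1<p<\infty$.
\end{theorem}

\begin{remark}
For $n_*\ge3$, $1<p<n_*$ and test forms $\omega$, Theorem~\ref{thm1} and its endpoint estimate are \cite[Theorem~1.2]{HeS}. The proof there differentiates a low-energy parametrix for the resolvent in both variables and estimates the resulting kernels. For $n_*\ge3$, the full range $1<p<\infty$ is due to He \cite[Theorem~E]{He2}, who also treats a second class of manifolds not considered here. He uses $\cP=\mathcal R\mathcal R^*$ and a bound for $\mathcal R$ modulo harmonic gradients. On product ends, that bound rests on the resolvent expansion of \cite{HS} and the remainder estimates of \cite{He1}.

Theorem~\ref{thm2} is proved in \cite[Theorem~1.5]{HeS} for $\R^2\#\R^2$ and for simply connected sums $(\R^2\times M_1)\#(\R^{n_2}\times M_2)$ with $n_2\ge3$. Our contribution is a much shorter argument. It treats all these cases at once and needs no hypothesis on the topology or on the number of ends with $n_i=2$.
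\end{remark}

The argument runs as follows. Let $p\ge2$. On $N_i$ the projection is a Fourier multiplier, so the problem can be solved on each end separately. We cut off the resulting potentials and add them. The gradient of the sum differs from $\Pi\omega$ by a form whose $L^2$ norm is at most $C\|\omega\|_p$. Interior regularity and the inclusion $\ell^2\subset\ell^p$ then give the $L^p$ bound. No decay estimate is needed, which is why the values of the $n_i$ play no role.

\begin{remark}
Several of these ideas have precedents. Devyver and Kr\"oncke \cite{DK} obtained $L^p$ Hodge decompositions on ALE manifolds without the Riesz transform, using Fredholm theory in weighted spaces. Cutting off model solutions is the classical way to treat the Helmholtz projection on exterior domains \cite{SS} and on aperture domains \cite{FS}. In the latter setting one also meets two spaces of gradients, according as the flux or the pressure drop is prescribed. Summing local estimates against a global $L^2$ bound is the device of Farwig, Kozono and Sohr \cite{FKS}. Finally, the pairing of a coclosed form with a cut-off potential, which we use in \eqref{orth}, occurs on balls in \cite[Section~5]{He2}.
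\end{remark}

\section{Preliminaries}

\subsection{Three classical estimates}
The proof uses the following textbook results.

\smallskip
\noindent\emph{Poincar\'e's inequality.} Let $V$ be a connected, relatively compact, smooth domain in a Riemannian manifold, and let $B\subset V$ be open and nonempty. Then
\begin{equation}\label{poincare}
\|f\|_{H^1(V)}\le C_{V,B}\|df\|_{L^2(V)}\qquad\text{if } f\in H^1(V)\text{ and }\int_Bf=0.
\end{equation}

\noindent\emph{The interior estimate.} Let $U\Subset V$ be relatively compact open sets in a Riemannian manifold, and let $2\le p<\infty$. If $u\in H^1(V)$ solves $\Delta u=\delta\omega$ weakly in $V$, then
\begin{equation}\label{interior}
\|du\|_{L^p(U)}\le C_{U,V,p}\big(\|\omega\|_{L^p(V)}+\|du\|_{L^2(V)}\big).
\end{equation}
This is the local $L^p$ estimate for divergence-form equations with continuous coefficients \cite[Section~7.1]{GM}, applied in finitely many charts.

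\smallskip
\noindent\emph{Mikhlin's theorem} \cite[Theorem~6.1.6]{BL}. Let $\mathsf H$ be a Hilbert space. Let $m$ be a smooth function on $\R^n\setminus\{0\}$ with values in the bounded operators on $\mathsf H$, such that
\begin{equation}\label{mikhlin}
\|\partial^\beta m(\xi)\|\le C_\beta|\xi|^{-|\beta|}\qquad\text{for all multi-indices }\beta.
\end{equation}
Then the Fourier multiplier $m(D)$ is bounded on $L^p(\R^n;\mathsf H)$ for $1<p<\infty$.

\subsection{Potentials and cut-offs}
We regard $E_i$ as a subset of both $M$ and $N_i$. Fix a smooth function $\phi_i$ on $E_i$ that vanishes for $|x|\le R+\frac12$ and equals $1$ for $|x|\ge R+1$. This function, and any product containing it, is extended by zero to $M$ or to $N_i$ as required.

\begin{lemma}\label{cutoff}
Let $X$ be $M$ or $N_i$. Every element of $\cG(X)$ has the form $df$ with $f\in H^1_{\rm loc}(X)$. For any such $f$, the form $d(\phi_if)$ belongs to both $\cG(M)$ and $\cG(N_i)$.
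\end{lemma}

\begin{proof}
Let $df_k$ converge in $L^2$, with $f_k$ smooth and $df_k$ compactly supported. Normalise the $f_k$ to have mean zero on a fixed ball. By \eqref{poincare} they converge in $H^1_{\rm loc}$ to a potential $f$ of the limit. Any other potential is obtained by adding one constant to $f$ and to all the $f_k$. Since $d\phi_i$ has compact support, the forms $d(\phi_if_k)=\phi_i\,df_k+f_k\,d\phi_i$ have compact support in $E_i$ and converge to $d(\phi_if)$ in $L^2$.
\end{proof}

\subsection{The projection on a product}

\begin{lemma}\label{model}
Let $N=\R^n\times F$, with $n\ge2$ and $F$ closed and connected, and let $2\le p<\infty$. Let $(B_k)$ be a family of balls in $\R^n$ of equal radius and bounded overlap. Then
\[
\sum_k\|\Pi_N\omega\|_{L^2(B_k\times F)}^p\le C\|\omega\|_p^p,\qquad\forall\,\omega\in C_c^\infty(\Lambda^1(N)),
\]
where $C$ depends on $N$, $p$, the radius and the overlap.
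\end{lemma}

\begin{proof}
We complexify, and view a $1$-form on $N$ as a function of $x\in\R^n$ with values in $\mathsf H=L^2(F;\mathbb C^n)\oplus L^2(\Lambda^1(F))$. Let $(e_j)_{j\ge0}$ be an orthonormal basis of $L^2(F)$ with $\Delta_Fe_j=\lambda_j^2e_j$ and $0=\lambda_0<\lambda_1\le\cdots$. If $f=\sum_jf_j(x)e_j(y)\in C_c^\infty(N)$, the Fourier transform in $x$ gives
\[
\widehat{df}(\xi)=\sum_j\widehat{f_j}(\xi)\,\zeta_j(\xi),\qquad\zeta_j(\xi)=(\mathrm i\xi e_j,\,de_j)\in\mathsf H.
\]
Let $m(\xi)$ be the orthogonal projection of $\mathsf H$ onto the closed span of the vectors $\zeta_j(\xi)$.

We first check that $\Pi_N=m(D)$. Since $n\ge2$, the manifold $N$ has one end, so $\cG(N)=\overline{dC_c^\infty(N)}$. Hence $m(D)$, which is bounded on $L^2$, is the identity on $\cG(N)$. If $\alpha\perp\cG(N)$, then testing against $d(g(x)e_j(y))$ for all $g\in C_c^\infty(\R^n)$ shows that $\langle\widehat\alpha(\xi),\zeta_j(\xi)\rangle_{\mathsf H}=0$ for almost every $\xi$. Thus $m(D)\alpha=0$, as required.

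Next we check \eqref{mikhlin}. Let $\mathsf H_j$ be the span of the orthonormal vectors
\[
\mathrm ie_j\,dx_1,\ \dots,\ \mathrm ie_j\,dx_n,\ \lambda_j^{-1}de_j,
\]
the last being omitted when $j=0$. The spaces $\mathsf H_j$ are mutually orthogonal, and $\zeta_j(\xi)\in\mathsf H_j$ has coordinates $z=(\xi,\lambda_j)$. So $m(\xi)$ vanishes on $(\bigoplus_j\mathsf H_j)^\perp$ and acts on $\mathsf H_j$ by the matrix $zz^T/|z|^2$. This matrix is a smooth function of $z\ne0$, homogeneous of degree zero. Its derivatives of order $|\beta|$ are therefore bounded by $C_\beta|z|^{-|\beta|}\le C_\beta|\xi|^{-|\beta|}$, uniformly in $j$. This gives \eqref{mikhlin}.

Finally, H\"older's inequality on $B_k$, Mikhlin's theorem and H\"older's inequality on $F$ give, in that order,
\[
\sum_k\|\Pi_N\omega\|_{L^2(B_k\times F)}^p\le C\|\Pi_N\omega\|_{L^p(\R^n;\mathsf H)}^p\le C\|\omega\|_{L^p(\R^n;\mathsf H)}^p\le C\|\omega\|_p^p.\qedhere
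\]
\end{proof}

\section{On the gluing of the model projections}

Define connected, relatively compact, smooth domains $\Omega\subset M$ and $D_i\subset N_i$ by
\[
\Omega=M\setminus\bigcup_i\{(x,y)\in E_i:|x|\ge R+4\},\qquad D_i=B(0,R+4)\times M_i.
\]
Then $M\setminus\Omega$ is the disjoint union of the sets $N_i\setminus D_i$. Given $\omega\in C_c^\infty(\Lambda^1(M))$, use Lemma~\ref{cutoff} to define functions $v_i$ on $N_i$ and $w$ on $M$ by
\begin{equation}\label{w}
dv_i=\Pi_{N_i}(\phi_i\omega),\qquad\int_{D_i}v_i=0,\qquad w=\sum_i\phi_iv_i.
\end{equation}

\begin{proposition}\label{glue}
For $2\le p<\infty$,
\[
\|dw\|_{L^2(\Omega)}+\|\Pi\omega-dw\|_{L^2(M)}\le C\|\omega\|_p.
\]
\end{proposition}

\begin{proof}
H\"older's inequality, \eqref{poincare} and Lemma~\ref{model} for a single ball give
\[
A:=\|\omega\|_{L^2(\Omega)}+\sum_i\|v_i\|_{H^1(D_i)}\le C\|\omega\|_p.
\]
The product rule gives $\|dw\|_{L^2(\Omega)}\le CA$.

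By Lemma~\ref{cutoff}, $dw\in\cG(M)$. Hence $\Pi\omega-dw=dh\in\cG(M)$ for a function $h$ with $\int_\Omega h=0$, and the same lemma gives $d(\phi_ih)\in\cG(N_i)$. Since $\omega-\Pi\omega\perp\cG(M)$ and $\phi_i\omega-dv_i\perp\cG(N_i)$, we have
\begin{equation}\label{orth}
\|dh\|_2^2=\int_M\langle\omega-dw,dh\rangle,\qquad0=\int_{N_i}\langle\phi_i\omega-dv_i,d(\phi_ih)\rangle.
\end{equation}
On $N_i\setminus D_i$ we have $\phi_i=1$ and $w=v_i$, so the two integrands coincide there. Subtract the second identity, for every $i$, from the first. Only integrals over bounded sets remain:
\begin{align*}
\|dh\|_2^2&=\int_\Omega\langle\omega-dw,dh\rangle-\sum_i\int_{D_i}\langle\phi_i\omega-dv_i,d(\phi_ih)\rangle\\
&\le CA\|h\|_{H^1(\Omega)}\le CA\|dh\|_2.
\end{align*}
Here we used Cauchy--Schwarz, the inclusion $D_i\cap\operatorname{supp}\phi_i\subset\Omega$, and \eqref{poincare}. Thus $\|dh\|_2\le CA$.
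\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thmPi}]
We cover $M$ by open sets $U_k\Subset V_k$, $k\ge0$. Put $V_0=\Omega$, and define $U_0$ like $\Omega$ with $R+3$ in place of $R+4$. The other pairs are
\[
U_k=B(x_k,1)\times M_i,\qquad V_k=B(x_k,2)\times M_i,
\]
where, for each $i$, the centres run through a maximal $1$-separated subset of $\{x\in\R^{n_i}:|x|\ge R+3\}$. The $U_k$ cover $M$, the $V_k$ have bounded overlap, and $\phi_i=1$ on each $V_k\subset E_i$ with $k\ge1$. Pairs in the same end are translates of one another, so \eqref{interior} holds for all $k$ with a single constant.

Let $2\le p<\infty$ and $\omega\in C_c^\infty(\Lambda^1(M))$, and write $\Pi\omega=du$. Then $\Delta u=\delta\omega$ weakly, because $\omega-du\perp dC_c^\infty(M)$. With $w$ as in \eqref{w} and $h=u-w$, the estimate \eqref{interior} gives
\[
\|\Pi\omega\|_p^p\le C\sum_k\|\omega\|_{L^p(V_k)}^p+C\sum_k\|dw\|_{L^2(V_k)}^p+C\sum_k\|dh\|_{L^2(V_k)}^p.
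\]
Each sum is at most $C\|\omega\|_p^p$. For the first, this is bounded overlap. In the second, the term $k=0$ is covered by Proposition~\ref{glue}. The other terms are covered by Lemma~\ref{model}, since $dw=\Pi_{N_i}(\phi_i\omega)$ on $V_k\subset E_i$. For the third, $p\ge2$ and Proposition~\ref{glue} give
\[
\sum_k\|dh\|_{L^2(V_k)}^p\le\Big(\sum_k\|dh\|_{L^2(V_k)}^2\Big)^{p/2}\le C\|dh\|_2^p\le C\|\omega\|_p^p.
\]
So $\|\Pi\omega\|_p\le C\|\omega\|_p$ for test forms and $p\ge2$.

Now let $\alpha\in L^2(\Lambda^1(M))$. For every test form $\omega$,
\[
|\langle\Pi\alpha,\omega\rangle|=|\langle\alpha,\Pi\omega\rangle|\le C\|\alpha\|_{p'}\|\omega\|_p,
\]
whence $\|\Pi\alpha\|_{p'}\le C\|\alpha\|_{p'}$. This is the theorem for exponents in $(1,2]$. Repeating the duality step with $p$ and $p'$ interchanged gives it for exponents in $[2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
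The space $\cG(M)$ contains the first summand of \eqref{hodge}. It is orthogonal to the second, since $\langle df,\delta\eta\rangle=\langle ddf,\eta\rangle=0$ for smooth $f$ and test $2$-forms $\eta$. As $I-\cH$ projects onto the sum of these two summands,
\[
\cP\omega=\Pi(I-\cH)\omega.
\]
Theorem~\ref{thmPi}, applied to $(I-\cH)\omega$, gives \eqref{main}. The Lorentz estimate follows from the case $p=n_*$ and the continuous inclusion $L^{n_*,1}\subset L^{n_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
A function with compactly supported differential is constant near infinity in each end. Therefore
\begin{equation}\label{span}
\cG(M)=\overline{dC_c^\infty(M)}+\operatorname{span}\{d\phi_1,\dots,d\phi_l\},
\end{equation}
and it suffices to show that every $d\phi_i$ lies in $\overline{dC_c^\infty(M)}$.

Suppose that $n_i=2$. Take $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T>R+1$ put $f_T=\phi_i\,\chi(\log|x|/\log T)\in C_c^\infty(M)$. Then
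\[
\|df_T-d\phi_i\|_2^2\le\frac{C}{(\log T)^2}\int_T^{T^2}\frac{dr}{r}=\frac{C}{\log T}\longrightarrow0\qquad(T\to\infty).
\]
At most one index remains. It is covered by the relation $\sum_id\phi_i\in dC_c^\infty(M)$, which holds because $1-\sum_i\phi_i$ has compact support.
\end{proof}

\section{Further remarks}

\subsection{Why the argument does not bound $\cP$}
In \eqref{w} we chose the additive constant in each $v_i$ separately. Changing that constant adds a multiple of $d\phi_i$ to $dw$. This keeps $dw$ in the range of $\Pi$, but in general not in the range of $\cP$. It is this freedom that lets Poincar\'e's inequality control the potentials on the compact part.

\subsection{The role of harmonic functions}
By \eqref{span}, $\Pi-\cP$ is the orthogonal projection onto the span of the forms $dh_i=(I-\cP)d\phi_i$. The functions $h_i$ are harmonic and have finite energy, and $\sum_idh_i=0$. So $\Pi-\cP$ has rank at most $l-1$.

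An orthogonal projection of finite rank is bounded on $L^p$ exactly when its range lies in $L^p\cap L^{p'}$. Indeed, sufficiency is H\"older's inequality. For necessity, note that the projection is then also bounded on $L^{p'}$, and that by density every element of its range is the image of a test form. Theorem~\ref{thmPi} thus shows that $\cP$ is bounded on $L^p$ if and only if all the $dh_i$ belong to $L^p\cap L^{p'}$. The other $L^2$ harmonic $1$-forms, which may come from the topology of the compact part, have no effect.

\end{document}
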